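\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the decomposition threshold theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The decomposition threshold $\delta_F$ of a graph $F$ is the minimum degree ratio above which every large $F$-divisible graph splits into edge-disjoint copies of $F$. Let $\delta_F^\ast$ be its fractional analogue and let $\chi:=\chi(F)$. A theorem of Glock, K\"uhn, Lo, Montgomery and Osthus implies that
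\begin{enumerate}[label=(\roman*)]
\item $\delta_F\le\max\{\delta_F^\ast,1-1/(\chi+1)\}$;
\item $\delta_F\in\{\delta_F^\ast,1-1/\chi,1-1/(\chi+1)\}$ whenever $\chi\ge5$.
\end{enumerate}
We give a short proof of this theorem in its full form, which is stated in terms of approximate decompositions. The proof has a single absorption step, and its absorbers come from cancelling alternating $4$-cycles in a blow-up.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $F$ is a fixed graph with at least two edges and no isolated vertices. We write $\chi$ for its chromatic number and $r$ for the greatest common divisor of its degrees. An \emph{$F$-packing} in a graph $G$ is a family of edge-disjoint copies of $F$ in $G$, and an \emph{$F$-decomposition} is an $F$-packing which covers all edges. A graph with an $F$-decomposition is \emph{$F$-divisible}: its number of edges is a multiple of $e(F)$ and its degrees are multiples of $r$. Wilson~\cite{W} proved that the converse holds for large complete graphs. We are concerned with the minimum degree at which it continues to hold.

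\subsection{Bounding the decomposition threshold}

Say that $\delta\ge0$ \emph{forces} a property if, for each $\mu>0$ and all sufficiently large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\delta+\mu)n$ has that property. Each of the following thresholds is the least $\delta$ which forces the property next to it.
\begin{itemize}
\item[$\delta_F$:] If $G$ is $F$-divisible, then it has an $F$-decomposition.
\item[$\delta_F^\ast$:] If $G$ is $F$-divisible, then it has a \emph{fractional $F$-decomposition}, that is, non-negative weights on its copies of $F$ such that the copies through any edge have total weight~$1$.
\item[$\delta_F^\eta$:] Some $F$-packing covers all but at most $\eta n^2$ edges of $G$.
\item[$\delta_F^e$:] Every edge of $G$ lies in a copy of $F$.
\end{itemize}
Put $\delta_F^{0+}:=\sup_{\eta>0}\delta_F^\eta$. Our aim is to give a simple proof of the main theorem of~\cite{GKLMO}.

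\begin{theorem}[Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO}]\label{thm:main}$\ $
\begin{enumerate}[label=(\roman*)]
\item $\delta_F\le\max\{\delta_F^{0+},1-1/(\chi+1)\}$.
\item If $\chi\ge5$, then $\delta_F\in\{\max\{\delta_F^{0+},\delta_F^e\},1-1/\chi,1-1/(\chi+1)\}$.
\item If $\chi\ge5$, then $\delta_F\in\{\delta_F^\ast,1-1/\chi,1-1/(\chi+1)\}$.
\end{enumerate}
\end{theorem}

All three parts will be deduced from the following statement.

\begin{theorem}\label{thm:general}
Let $d$ be an integer such that either
\begin{enumerate}[label=(\alph*)]
\item $d=\chi+1$, or
\item $d\ge4$ and $\delta_F<1-1/(d+1)$.
\end{enumerate}
Then $\delta_F\le\max\{\delta_F^{0+},\delta_F^e,1-1/d\}$.
\end{theorem}

We quote four results: Hoeffding's inequality, Erd\H{o}s's theorem on complete partite hypergraphs, Koml\'os's tiling theorem and the Haxell--R\"odl theorem. They are stated in Section~\ref{sec:tools}, and everything else is proved here. The last two rest on the regularity lemma and are also used in~\cite{GKLMO}, but we never work with a regular partition ourselves.

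\subsection{Earlier proofs and recent developments}

The proof in~\cite{GKLMO} develops the iterative absorption argument of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. It pushes the uncovered edges down a nested sequence of vertex sets. This requires covering \emph{all} edges at a given vertex, and the threshold for doing so is analysed by a second iterative absorption argument. The absorbers are assembled from transformers, these are assembled from switchers, and a theory of compressions is set up to embed them into a regular partition. A short account of the triangle case is given in~\cite{BGKLMO}.

Delcourt and Postle~\cite{DP} introduced refined absorption, in which the iteration is replaced by one `omni-absorber'; see also Keevash~\cite{Ke}. Using their omni-absorber theorem, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} reproved the bound $\delta_{K_3}\le\max\{\delta^\ast_{K_3},3/4\}$, and treated larger cliques $K_k$ with $1-1/(2k-2)$ in place of $1-1/(k+1)$. (Their decompositions also have high girth.) We know of no second proof of Theorem~\ref{thm:main} for general $F$. The theorem remains the standard route from fractional to exact results. For instance, Delcourt and Postle~\cite{DPNW} recently proved that $\delta_{K_3}^\ast=3/4$, and it follows via Theorem~\ref{thm:main}(i) that $\delta_F\le3/4$ whenever $\chi=3$.

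\section{Overview of the proof and organisation of the paper}\label{sec:sketch}

Let $G$ be an $F$-divisible graph of large minimum degree. We follow the one-step scheme of~\cite{DP,DHLP}. First we set aside a sparse graph $X\In G$ and an \emph{omni-absorber} $A$, which means that $A\cup L$ has an $F$-decomposition for every $F$-divisible $L\In X$. We decompose the rest of $G$ up to a leftover of very small maximum degree, and cover this leftover greedily using edges of $X$. What remains of $X$ is absorbed by $A$. In particular, we never have to cover all edges at a vertex.

The approximate decomposition is found in Section~\ref{sec:approx}. Two ideas there are taken from~\cite{GKLMO}: splitting $G$ along a design while keeping track of badly covered vertices, and combining Koml\'os's theorem with an unbalanced complete multipartite graph.

The main simplification is in Section~\ref{sec:absorbers}, where we absorb a single $F$-divisible graph $H$ of bounded order. Following Lang~\cite{L} (see also~\cite{LS}), we use sampling and Erd\H{o}s's theorem to pass to a blow-up of a bounded graph. There every vertex outside $H$ has as many twins as we like, so embedding problems disappear. We then regard $H$ as an integer vector and subtract pieces which are known to be absorbable. Pieces of one kind move $r$ units of degree from one vertex to another, and they reduce all degrees to zero. A vector with zero degrees is a sum of alternating $4$-cycles, which form the second kind. This takes the place of transformers and compressions. The two cases of Theorem~\ref{thm:general} differ only in how the two kinds of pieces are absorbed. The notion of a switcher, and the argument for case~(b), come from~\cite{GKLMO}.

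In Section~\ref{sec:omni} we build the omni-absorber. As in~\cite{DP}, it cuts $L$ into bounded $F$-divisible pieces with the help of `anti-edges', and as in~\cite{Ke} we first solve the problem over the integers. For graphs, it turns out that this can be done by simply eliminating the vertices one at a time. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. In Section~\ref{sec:relations} we compare the thresholds and deduce Theorem~\ref{thm:main}.

\section{Notation and tools}\label{sec:tools}

We write $|G|$ for the order of $G$, and $G(t)$ for the graph obtained by replacing each vertex of $G$ with $t$ independent twins. We usually omit the prefix `$F$-'. The \emph{leftover} of a packing is the graph of uncovered edges. A statement made under the assumption $a\ll b$ is claimed for all positive $a$ which are small enough in terms of $b$, $F$ and $d$. Longer hierarchies are read from right to left.

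\subsection{Weightings}

A \emph{weighting} is a finitely supported function $z$ from pairs of vertices to $\bZ$. Graphs and single pairs are identified with their indicator functions. Let $V(z)$ be the union of the pairs of non-zero weight, and let $d_z(v):=\sum_u z(uv)$ be the \emph{degree} of $v$. Call $z$ \emph{divisible} if its total weight is a multiple of $e(F)$ and its degrees are multiples of $r$. The divisible weightings form a group, and we write $z\equiv z'$ if $z-z'$ is divisible.

Put $q:=2e(F)$. Since $r\mid q$, we have $q\cdot xy\equiv0$ for every pair $xy$. For distinct $u_1,\dots,u_4$, the \emph{alternating $4$-cycle}
\[
c(u_1,u_2,u_3,u_4):=u_1u_2-u_2u_3+u_3u_4-u_4u_1
\]
is divisible too. An \emph{anti-edge on $xy$} is a graph $D$ obtained from a copy of $F$ containing the edge $xy$ by deleting this edge. Thus $D\equiv-xy$.

\begin{fact}\label{fact:anti}
Let $1/n\ll\mu$. An $n$-vertex graph $G$ with $\delta(G)\ge(\delta_F^e+\mu)n$ contains an anti-edge on every pair $xy$ of its vertices.
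\end{fact}

\begin{proof}
Add $xy$ to $G$ if it is missing, and apply the definition of $\delta_F^e$.
\end{proof}

\begin{fact}\label{fact:turan}
If $\chi\ge3$, then each of $\delta_F$, $\delta_F^\ast$ and $\delta_F^{0+}$ is at least $1-1/(\chi-1)$.
\end{fact}

\begin{proof}
For every $t$, the graph $K_{\chi-1}(qt)$ is divisible and contains no copy of $F$.
\end{proof}

\subsection{Quoted results}

\begin{theorem}[Hoeffding~\cite{H}]\label{thm:hoeffding}
Let $N$ be a subset of an $n$-set $V$, let $S$ be a uniformly random $s$-subset of $V$, and let $\mu>0$. Then $|N\cap S|\le(|N|/n-\mu)s$ with probability at most $\exp(-2\mu^2s)$.
\end{theorem}

In particular, if $1/n\ll\mu,1/k$, then the vertices of any $n$-vertex graph $G$ can be split into $k$ parts, with sizes differing by at most one, so that each vertex is adjacent to at least a $(\delta(G)/n-\mu)$-proportion of each part. We call this a \emph{$\mu$-fair} partition.

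\begin{theorem}[Erd\H{o}s~\cite{E}]\label{thm:erdos}
Let $1/n\ll\alpha,1/s,1/t$ and $|V|=n$. Every subset of $V^s$ of size at least $\alpha n^s$ contains a product $V_1\times\dots\times V_s$ with $|V_1|=\dots=|V_s|=t$.
\end{theorem}

For a graph $B$ with $\chi(B)\ge2$, let $\chi_{cr}(B):=(\chi(B)-1)|B|/(|B|-\sigma)$, where $\sigma$ is the least size of a colour class in a proper $\chi(B)$-colouring of $B$.

\begin{theorem}[Koml\'os~\cite{Ko}]\label{thm:komlos}
Let $1/n\ll\gamma,1/|B|$. In every $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(B))n$, all but at most $\gamma n$ vertices can be covered by vertex-disjoint copies of $B$.
\end{theorem}

\begin{theorem}[Haxell and R\"odl~\cite{HR}]\label{thm:HR}
Let $1/n\ll\eta$. Every $n$-vertex graph with a fractional decomposition has a packing whose leftover has at most $\eta n^2$ edges.
\end{theorem}

\subsection{Greedy embedding}

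The next lemma is standard.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\eps\ll\rho,1/b$ and let $G$ be a graph on $n$ vertices. Let $Z_1,\dots,Z_m$ be non-empty subsets of $V(G)$ such that each vertex lies in at most $\eps n$ of them. For $i\in[m]$, let $\cG_i$ be a family of subgraphs of $G$ of order at most $b$. Suppose that some member of $\cG_i$ survives whenever we delete the edges of a graph of maximum degree at most $\rho n$, and at most $\rho n$ vertices outside $Z_i$. Then there are edge-disjoint graphs $G_i\in\cG_i$ such that each vertex lies in at most $\rho n/b$ of them. In particular, their union has maximum degree at most $\rho n$.
\end{lemma}

\begin{proof}
Choose the $G_i$ in turn. At step $i$, avoid the edges used so far, and avoid the vertices outside $Z_i$ which already lie in at least $\rho n/(2b)$ chosen graphs. Since $m\le\eps n^2$, there are at most $2b^2\eps n/\rho\le\rho n$ such vertices. This rule keeps every vertex in at most $\rho n/(2b)+1+\eps n\le\rho n/b$ chosen graphs. So the used edges always have maximum degree at most $\rho n$, and each step is possible.
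\end{proof}

In Sections~\ref{sec:approx}--\ref{sec:general} we fix $d$ as in Theorem~\ref{thm:general} and put
\[
\delta:=\max\{\delta_F^{0+},\delta_F^e,1-1/d\}.
\]
Note that $d\ge3$, so $\delta\ge2/3$. Moreover $d+1\ge\chi$; in case~(b) this follows from Fact~\ref{fact:turan}.

\section{Bounded approximate decompositions}\label{sec:approx}

The definition of $\delta_F^{0+}$ controls the number of uncovered edges. In this section we control their maximum degree.

\begin{lemma}\label{lem:approx}
Let $1/n\ll\gamma,\mu$. Every $n$-vertex graph $G$ with $\delta(G)\ge(\delta+\mu)n$ has a packing whose leftover has maximum degree at most $\gamma n$.
\end{lemma}

We first deal with one vertex, and then with a small set of vertices.

\begin{lemma}\label{lem:vertex}
Let $1/n\ll1/s\ll\gamma,\mu$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta+\mu)n$ and let $x\in V(G)$. Then there are an $s$-set $W\In V(G)\sm\{x\}$ and a packing which covers all but at most $\gamma n$ edges at $x$, and at most $s$ edges at each vertex outside $W\cup\{x\}$.
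\end{lemma}

\begin{proof}
We may assume that $\gamma\le\mu$ and $\delta+\mu<1$. Fix a rational $\beta$ with $\delta<1-\beta<\delta+\mu/2$, and write $1=k\beta+\alpha$ with $k\in\bZ$ and $0<\alpha\le\beta$. Note that $k\ge2$. Choose $m$ with $\beta m\in\bZ$ and $1/s\ll1/m\ll\alpha,\gamma,1-\beta-\delta$. Let $T$ be the complete multipartite graph with $k$ classes of size $\beta m$ and one of size $\alpha m$.

Since $\delta(T)=(1-\beta)m$ and $1-\beta>\delta_F^{0+}$, some packing in $T$ leaves at most $\gamma\beta(1-\beta)m^2/4$ edges uncovered. Averaging over a class of size $\beta m$, we find a vertex $y$ in it at which at most a $\gamma/4$-proportion of the edges is uncovered. Let $B:=T[N_T(y)]$. This is a complete $k$-partite graph, and $\chi_{cr}(B(t))=(1-\beta)/\beta$ for every $t$. It suffices to cover most edges at $x$ by copies of $T$ in which $x$ plays the role of $y$.

By Theorem~\ref{thm:hoeffding}, there is an $s$-set $W\In V(G)\sm\{x\}$ such that all but at most $\gamma n/8$ vertices have at least $(1-\beta)s$ neighbours in $W$. Let $N$ be the set of vertices of $N_G(x)\sm W$ with this property. Then $|N_G(x)\sm N|\le\gamma n/4$, so $|N|\ge(1-\beta)n$ and
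\[
\delta(G[N])\ge|N|-\beta n\ge\Big(1-\frac{\beta}{1-\beta}\Big)|N|.
\]
By Theorem~\ref{thm:komlos}, all but at most $\gamma n/4$ vertices of $N$ can be covered by disjoint copies of $B(t)$, where $t:=\lceil2^{s+2}/\gamma\rceil$.

The \emph{type} of a vertex is its neighbourhood in $W$. As there are at most $2^s$ types, each copy of $B(t)$ contains $t-2^s$ disjoint copies of $B$ in which every class consists of vertices of a single type. Passing to these loses at most $\gamma n/4$ further vertices. The vertices of such a copy of $B$ have at least $(1-k\beta)s=\alpha s\ge m$ common neighbours in $W$. Adding $x$ and $\beta m-1$ of these neighbours gives a copy of $T$ with $x$ in the role of $y$.

These copies of $T$ are edge-disjoint, because they meet only in $W\cup\{x\}$ and use no edge inside this set. Transfer the packing of $T$ to each of them. At most $4\cdot\gamma n/4$ edges at $x$ remain uncovered, and at most $m\le s$ edges are covered at any vertex outside $W\cup\{x\}$.
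\end{proof}

\begin{lemma}\label{lem:marked}
Let $1/n\ll\eta\ll\eps\ll1/s\ll\gamma,\mu$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta+\mu)n$, and let $D$ be a set of at most $\eps n$ vertices. Then $G$ has a packing for which at most $s|D|+\eta n$ vertices have leftover degree greater than $\gamma n$, and none of these lies in $D$.
\end{lemma}

\begin{proof}
Take the vertices $x\in D$ in turn. Temporarily remove $D\sm\{x\}$ and all sets $W$ obtained so far, and apply Lemma~\ref{lem:vertex} to $x$ in the remaining graph of uncovered edges, with parameters $\gamma/2$ and $\mu/2$. This is possible since at most $(s+1)\eps n$ vertices are removed, and at most $s\eps n$ edges have been covered at each remaining vertex. At the end, remove $D$ and all the sets $W$. By the definition of $\delta_F^{0+}$, we can cover all but at most $\gamma\eta n^2/4$ of the edges that are left. In this last step, at most $\eta n$ vertices retain more than $\gamma n/2$ edges. Every vertex which is neither one of these nor in a set $W$ has leftover degree at most $\gamma n/2+(s+1)\eps n\le\gamma n$.
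\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $1/n\ll\eta\ll1/p\ll\eps\ll1/s\ll\gamma,\mu$ with $p$ prime. Take a $\mu/4$-fair partition of $V(G)$ whose parts are indexed by the points of the affine plane $\bZ_p^2$. For each of the $p^2+p$ lines $\ell$, let $G_\ell$ be the $p$-partite subgraph of $G$ between the parts on $\ell$. These graphs are edge-disjoint and contain every edge which is not inside a part. Moreover, $n/(2p)\le|G_\ell|\le2n/p$ and $\delta(G_\ell)\ge(\delta+\mu/2)|G_\ell|$.

We treat the lines in turn, starting with no marked vertices. Apply Lemma~\ref{lem:marked} to $G_\ell$, with parameters $\gamma/8$ and $\mu/2$ and with $D$ the set of marked vertices of $G_\ell$. Then mark all vertices whose leftover degree in $G_\ell$ exceeds $\gamma|G_\ell|/8$. After $i$ steps at most $(s+2)^i\eta n\le\eps n/(2p)$ vertices are marked, so the lemma always applies. Each vertex lies in $p+1$ of the graphs $G_\ell$ and is marked in at most one step. Hence its total leftover degree is at most
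\[
(p+1)\cdot\frac{\gamma}{8}\cdot\frac{2n}{p}+\frac{2n}{p}+\frac{2n}{p^2}\le\gamma n.\qedhere
\]
\end{proof}

\section{Absorbers}\label{sec:absorbers}

An \emph{absorber} for a graph $H$ is a graph $A$ with no edge inside $V(H)$ such that $A$ and $A\cup H$ are both decomposable. This section is devoted to the following lemma.

\begin{lemma}\label{lem:absorber}
Let $1/n\ll1/b\ll1/h,\mu$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta+\mu)n$. If $H$ is a divisible graph on at most $h$ vertices of $G$, then $G$ contains an absorber for $H$ of order at most $b$.
\end{lemma}

\subsection{Passing to a blow-up}

Given a graph $R$ with vertex set $Z\cup S$, where $Z\cap S=\emptyset$, let $R_t$ be obtained by replacing each vertex of $S$ with a \emph{class} of $t$ independent twins. We allow $t=\infty$.

\begin{lemma}\label{lem:blowup}
Let $\delta'\ge0$ and $1/n\ll1/t\ll1/s\ll1/h,\mu$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta'+\mu)n$, and let $Z$ be a set of at most $h$ vertices. Then there is a graph $R$ on $Z\cup S$, with $|S|=s$ and $Z$ independent, in which every vertex has at least $(\delta'+\mu/2)s$ neighbours in $S$, and such that $R_t$ has an embedding into $G$ which fixes $Z$ pointwise.
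\end{lemma}

\begin{proof}
Choose a uniformly random sequence $(v_1,\dots,v_s)$ of distinct vertices outside $Z$. By Theorem~\ref{thm:hoeffding} and a union bound over at most $h+s$ vertices, with probability at least $1/2$ every vertex of $Z\cup\{v_1,\dots,v_s\}$ has at least $(\delta'+\mu/2)s$ neighbours among the $v_i$. There are at most $2^{(h+s)^2}$ possibilities for the labelled graph induced on these vertices. So at least $2^{-(h+s)^2}n^s/3$ such sequences induce the same labelled graph, and by Theorem~\ref{thm:erdos} they include a product of $s$ sets of size $t$. These sets are disjoint, since each sequence has distinct entries. Let $R$ be this labelled graph with the edges inside $Z$ deleted.
\end{proof}

Let $H$ be as in Lemma~\ref{lem:absorber}, let $Z:=V(H)$, and let $1/b\ll1/t\ll1/s\ll1/h,\mu$. Take $R$ from Lemma~\ref{lem:blowup} with $\delta'=\delta$, and put $\Gamma:=R_\infty$. Given $h$ and $s$, there are only finitely many possibilities for the pair $(R,H)$. So \emph{it suffices to find a finite absorber for $H$ in $\Gamma$}: it will then fit into $R_t$, which has at most $b$ vertices.

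Since $\delta\ge1-1/d$, and by Fact~\ref{fact:anti} applied to $R[S\cup\{x,y\}]$, we have the following.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For any set of at most $d$ vertices of $\Gamma$, some class is completely joined to this set.
\item\label{B2} For every pair $xy$ in $Z$, there is an anti-edge on $xy$ in $\Gamma$ with no other vertex in $Z$.
\end{enumerate}
By~\ref{B1}, $\Gamma$ is connected and has $d+1\ge\chi$ classes which are completely joined to each other. A \emph{new} vertex is a vertex of a class which has not occurred so far in the argument at hand. Permuting a class is an automorphism of $\Gamma$. So in any finite configuration we may replace vertices outside $Z$ by new twins.

\subsection{Switchers}

A \emph{signed graph} is a weighting $z$ on $V(\Gamma)$ with values in $\{0,1,-1\}$. We write $z=z^+-z^-$ for edge-disjoint graphs $z^+$ and $z^-$, and say that $z$ \emph{lies in $\Gamma$} if these are subgraphs of $\Gamma$. A \emph{switcher} for $z$ is a finite graph $T\In\Gamma$, with no edge inside $Z\cup V(z)$, such that $T\cup z^+$ and $T\cup z^-$ are both decomposable. If there is one, then $z$ is \emph{switchable}, and so is $-z$. Our task is to show that $H$ is switchable.

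\begin{lemma}\label{lem:sum}
Let $z_1,\dots,z_k$ be switchable and let $z:=z_1+\dots+z_k$. Suppose that every pair which occurs in more than one $z_i$ occurs in exactly two, with opposite signs, and is an edge of $\Gamma$ with an end outside $Z\cup V(z)$. Then $z$ is switchable.
\end{lemma}

\begin{proof}
For each $i$ in turn, take a switcher $T_i$ for $z_i$ whose vertices outside $Z\cup V(z_i)$ are new. Let $T$ consist of all the $T_i$ and all the cancelled edges. Then $T$ has no edge inside $Z\cup V(z)$. Moreover, $T\cup z^+$ is the edge-disjoint union of the graphs $T_i\cup z_i^+$, and $T\cup z^-$ is that of the graphs $T_i\cup z_i^-$.
\end{proof}

The next lemma supplies the two kinds of pieces mentioned in Section~\ref{sec:sketch}. Here $\one_x$ is the indicator function of the vertex $x$.

\begin{lemma}\label{lem:basic}$\ $
\begin{enumerate}[label=(\roman*)]
\item If $u_1u_2u_3u_4$ is a $4$-cycle in $\Gamma$, then $c(u_1,u_2,u_3,u_4)$ is switchable.
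\item For every edge $xy$ of $\Gamma$ there is a switchable signed graph $z$ which lies in $\Gamma$, has no edge inside $Z\cup\{x,y\}$, and satisfies $d_z=r(\one_x-\one_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof in case (a)]
Here $d=\chi+1$. Take a prime $p>|F|$, regard $V(F)$ as a subset of $\bZ_p$, and let $F(p)$ have vertex set $V(F)\times\bZ_p$. For $a,a'\in\bZ_p$, the set $\{(v,a+a'v):v\in V(F)\}$ spans a copy $F_{a,a'}$ of $F$. Two points of $\bZ_p^2$ lie on a unique line, so these copies decompose $F(p)$. Fix a proper colouring of $F$ with colours $1,\dots,\chi$, and let $F(p)$ inherit it.

(i) We may assume that some edge $vv'$ of $F$ has colours $1$ and $2$ on $v$ and $v'$, respectively. Name two vertices of $F(p)$ above $v$ as $u_1$ and $u_3$, and let $w$ be a vertex above $v'$. The edges $wu_1$ and $wu_3$ lie in different copies $F_{a,a'}$. Split $w$ into two vertices $u_2$ and $u_4$, where $u_2$ replaces $w$ in the copy containing $wu_1$, and $u_4$ replaces $w$ in all other copies. The resulting graph is decomposable. It has the form $T\cup\{u_1u_2,u_3u_4\}$, where $T$ has no edge inside $\{u_1,\dots,u_4\}$, and $u_1$ and $u_3$ have the same neighbourhood in $T$. Exchanging $u_1$ and $u_3$ shows that $T\cup\{u_3u_2,u_1u_4\}$ is decomposable as well.

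It remains to embed $T$ into $\Gamma$ at the given vertices $u_1,\dots,u_4$. Use~\ref{B1} to choose classes $V_\chi,V_{\chi-1},\dots,V_1$ in this order, each completely joined to the earlier ones. We also require $V_i$ to be joined to $u_1,\dots,u_4$ if $i\ge3$, to $u_1,u_3$ if $i=2$, and to $u_2,u_4$ if $i=1$. Representing each earlier class by one vertex, we apply~\ref{B1} to at most $4+(\chi-3)$, $2+(\chi-2)$ and $2+(\chi-1)$ vertices, respectively, and so never to more than $d$. Now send the remaining vertices of colour $i$ to new vertices of $V_i$.

(ii) Let $v\in V(F)$. The graphs $P^+:=\bigcup_aF_{a,0}$ and $P^-:=\bigcup_aF_{a,1}$ are edge-disjoint and decomposable, and each vertex $(u,a)$ has degree $d_F(u)$ in both. Rename $(v,0)$ as $x$ in $P^+$ and as $y$ in $P^-$. By~\ref{B1}, there are $\chi$ classes which are completely joined to each other and to $x$ and $y$. Send all other vertices to new vertices of these classes, according to their colours. Then $P^+-P^-$ lies in $\Gamma$, has the empty graph as a switcher, and has degrees $d_F(v)(\one_x-\one_y)$. As $r$ is an integer combination of the numbers $d_F(v)$, we can take $z$ to be an edge-disjoint sum of such signed graphs and their negatives.
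\end{proof}

\begin{proof}[Proof in case (b)]
Here $d\ge4$ and $\delta_F<1-1/(d+1)$. Let $Q$ be a clique of order at most $4$ in $\Gamma$. Then $Q$ lies in a complete $(d+1)$-partite graph $K\In\Gamma$ with infinite parts and with $V(K)\cap Z\In Q$. Indeed, use~\ref{B1} to extend $Q$ to a clique of order $d+1$ by adding vertices outside $Z$. This clique has at most one vertex in $Z$. If it has none, take the classes of its vertices. Otherwise, take the classes of the other $d$ vertices, and form the last part by adding the vertex from $Z$ to a class completely joined to them.

\medskip
\noindent\emph{Claim. If $z$ is a divisible signed graph with $z^+,z^-\In K$ and $Q\In V(z)$, then $z$ is switchable.}
\medskip

Let $K'\In K$ be a copy of $K_{d+1}(qm)$ containing $V(z)$, where $m$ is large. Then $K'$ is divisible. For every edge of $K'[V(z)]$ which is not in $z^+$, remove from $K'$ a copy of $F$ through this edge. Since $\chi\le d+1$, we can choose these copies so that their other vertices are distinct and lie outside $V(z)$. What remains is a divisible graph $T\cup z^+$, where $T$ has no edge inside $V(z)\supseteq V(K)\cap Z$. As $z$ is divisible, so is $T\cup z^-$. Both graphs have minimum degree at least $(1-1/(d+1))|K'|-O(1)$ as $m\to\infty$. By the definition of $\delta_F$, both are decomposable when $m$ is large enough. This proves the claim.

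\medskip
(i) We use induction on the number of diagonals $u_1u_3$, $u_2u_4$ missing from $\Gamma$. If none is missing, apply the claim with $Q=\{u_1,\dots,u_4\}$. Otherwise we may assume that $u_2u_4$ is missing. As $d\ge4$, there is a new common neighbour $w$ of $u_1,\dots,u_4$. We have
\[
c(u_1,u_2,u_3,u_4)=c(u_1,u_2,u_3,w)+c(u_1,w,u_3,u_4),
\]
and both cycles on the right miss fewer diagonals. So Lemma~\ref{lem:sum} applies.

(ii) Take $K$ for $Q=\{x,y\}$, and let $w_1,\dots,w_r$ be vertices in a part of $K$ containing neither $x$ nor $y$. Apply the claim to $z:=\sum_{i=1}^r(xw_i-yw_i)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorber}}

We first cancel alternating $4$-cycles.

\begin{lemma}\label{lem:zero}
If a signed graph $z$ lies in $\Gamma$ and all its degrees are zero, then $z$ is switchable.
\end{lemma}

\begin{proof}
We use induction on the number of edges, the case $z=0$ being trivial. If $z\ne0$, then $z$ contains a walk $u_1u_2u_3u_4u_5$ whose edges have signs $+,-,+,-$. Note that $u_i\neq u_{i+2}$ for $i\in[3]$, so these four edges are distinct. If $u_1=u_5$, then $z$ is the edge-disjoint sum of $c(u_1,u_2,u_3,u_4)$ and a smaller signed graph with zero degrees. Otherwise, let $w$ be a new common neighbour of $u_1,u_3,u_5$, and define $z'$ by
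\[
z=z'+c(u_1,u_2,u_3,w)+c(u_3,u_4,u_5,w).
\]
Thus $z'$ arises from $z$ by replacing the walk with $u_1w-wu_5$. It has zero degrees and fewer edges than $z$, and the cancelled edges are $u_1w$, $u_3w$ and $u_5w$. In both cases we are done by induction and Lemmas~\ref{lem:sum} and~\ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
By~\ref{B2}, we can place an anti-edge on each edge of $H$, using new vertices each time. Let $H_1\In\Gamma$ be their union. Then $H+H_1$ is decomposable, so $H_1$ is divisible. Let $H_2\In\Gamma$ consist of $e(H_1)/e(F)$ disjoint copies of $F$ on new vertices.

The degrees of $H_2-H_1$ are multiples of $r$ and add up to zero. Since $\Gamma$ is connected, $d_{H_2-H_1}$ is therefore a sum of functions $r(\one_{x_i}-\one_{y_i})$, for $i\in[k]$ say, where each $x_iy_i$ is an edge of $\Gamma$. Let $z_i$ be given by Lemma~\ref{lem:basic}(ii) for $x_iy_i$, with its vertices outside $Z\cup\{x_i,y_i\}$ new. Then $H_1,H_2,z_1,\dots,z_k$ are edge-disjoint, lie in $\Gamma$ and have no edge inside $Z$. The signed graph $z:=H_1-H_2+\sum_iz_i$ has zero degrees, so it is switchable by Lemma~\ref{lem:zero}. The decomposable graphs $H+H_1$ and $H_2$ have the empty graph as a switcher. Hence Lemma~\ref{lem:sum} applies to
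\[
H=(H+H_1)+(-H_2)+z_1+\dots+z_k+(-z).
\]
It yields a switcher for $H$, and this is an absorber for $H$ in $\Gamma$.
\end{proof}

\section{Omni-absorbers}\label{sec:omni}

We now absorb all divisible subgraphs of a sparse graph at once.

\begin{lemma}\label{lem:omni}
Let $1/n\ll\eps\ll\mu$. Let $G$ and $X$ be edge-disjoint graphs on the same $n$ vertices, with $\delta(G)\ge(\delta+\mu)n$ and $\Delta(X)\le\eps n$. Then there is $A\In G$ with $\Delta(A)\le\mu n/2$ such that $A\cup L$ is decomposable for every divisible $L\In X$.
\end{lemma}

We begin by cutting $L$ into bounded pieces over the integers. This step does not involve~$G$.

\begin{lemma}\label{lem:bags}
Let $1/n\ll\eps\ll\rho$ and let $X$ be a graph on $[n]$ with $\Delta(X)\le\eps n$. Then there is a family of subsets of $[n]$, called \emph{bags}, with the following properties. Each bag has at most five vertices, and each vertex lies in at most $\rho n$ bags. Every divisible $L\In X$ can be written as $\sum_Bz_B$, where $B$ runs over the bags and $z_B$ is a divisible weighting with $V(z_B)\In B$.
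\end{lemma}

\begin{proof}
Let $\eps\ll1/k\ll\rho$ and $m:=\lceil n/k\rceil$. We give each vertex $v\ge4$ a set $P(v)\In[m]$ of three smaller vertices. If $v\le m$, let $P(v):=\{v-1,v-2,v-3\}$. Choose the sets $P(v)$ with $v>m$ so that no vertex lies in more than $3k$ of them. Let $E$ be the graph consisting of
\begin{itemize}
\item the edges of $X$ and all pairs inside $[m]$;
\item for each $v>m$, all pairs $uw$ with $u\in N_X(v)\cup\{v\}$ and $w\in P(v)$.
\end{itemize}
The bags are $\{1,2,3\}$ and the sets $\{u,v\}\cup P(v)$, where $uv\in E$, $u<v$ and $v\ge4$.

In $E$, vertices outside $[m]$ have degree at most $5\eps n$, and vertices in $[m]$ have degree at most $m+8k\eps n$. A given vertex belongs to $P(v)$ for at most three $v\le m$ and at most $3k$ other $v$. So it lies in at most $1+(m+8k\eps n)+3m+15k\eps n\le\rho n$ bags.

Let $v\ge4$ and let $z$ be a divisible weighting supported on the edges of $E$ inside $[v]$. We show how to remove $v$ from $V(z)$ by subtracting divisible weightings, each supported on edges of $E$ inside both $[v]$ and a bag. Fix $a\in P(v)$. For each $u\ne a$ with $z(uv)\ne0$, pick $w\in P(v)\sm\{a,u\}$ and subtract
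\[
z(uv)\cdot c(u,v,a,w)=z(uv)\cdot(uv-va+aw-wu).
\]
Clearly $va,aw\in E$. Also $wu\in E$: either $u\le m$, or else $m<u<v$, and then $uv\in X$. After these subtractions, $va$ is the only pair at $v$ which may have non-zero weight. Its weight $\lambda$ is the degree of $v$, so $r\mid\lambda$. Hence $\lambda(va-aw)$ is divisible for $w\in P(v)\sm\{a\}$, and subtracting it removes~$v$.

Starting from $z=L$, do this for $v=n,n-1,\dots,4$. What is left is a divisible weighting on the bag $\{1,2,3\}$.
\end{proof}

To realise these weightings by graphs, we let the bags through a pair share a supply of anti-edges.

\begin{proof}[Proof of Lemma~\ref{lem:omni}]
Let $h:=20q|F|+5$ and $\eps\ll\rho\ll\rho'\ll1/b\ll\mu$. Take bags as in Lemma~\ref{lem:bags}. For each pair $e$ which lies in a bag, fix an ordering $B_1,\dots,B_j$ of the bags containing $e$. For each $i\in[j-1]$ we want a set of $q$ anti-edges on $e$, which we call a \emph{link} between $B_i$ and $B_{i+1}$. Every vertex is an end of $e$ for at most $4q\rho n$ of the required anti-edges. By Fact~\ref{fact:anti} and Lemma~\ref{lem:greedy}, we can find them all edge-disjointly in $G$, so that each vertex lies in at most $\rho'n$ of them and their union $A_0$ satisfies $\Delta(A_0)\le\rho'n$.

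For a bag $B$, let $Y_B$ be the union of $X[B]$ and all links at $B$. Then $|Y_B|\le h$, and each vertex lies in at most $\rho n+2\rho'n$ of the graphs $Y_B$. For every bag $B$ and each of the at most $2^{h^2}$ divisible subgraphs $H$ of $Y_B$ with at least one edge, choose an absorber $A_{B,H}\In G-A_0$ for $H$ of order at most $b$. By Lemmas~\ref{lem:absorber} and~\ref{lem:greedy}, we can make these absorbers edge-disjoint, with a union of maximum degree at most $\mu n/8$. Let $A$ be the union of $A_0$ and all the absorbers. Then $\Delta(A)\le\mu n/2$.

Now let $L\In X$ be divisible, and write $L=\sum_Bz_B$ as in Lemma~\ref{lem:bags}. In particular, each edge of $L$ lies in a bag. We distribute $L\cup A_0$ among the bags. Consider a pair $e$ with bags $B_1,\dots,B_j$, and put $\sigma_i:=\sum_{i'>i}z_{B_{i'}}(e)$, so that $\sigma_0=L(e)$ and $\sigma_j=0$. If $e\in L$, give $e$ to $B_1$. For $i\in[j-1]$, let $a_i\in\{0,\dots,q-1\}$ be the residue of $\sigma_i$ modulo $q$. Give $a_i$ anti-edges of the $i$th link to $B_i$, and the other $q-a_i$ to $B_{i+1}$. Recall that each of these anti-edges is congruent to $-e$, and that $q\cdot e\equiv0$. So the graph which $B_i$ receives on account of $e$ is congruent to
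\[
(\sigma_{i-1}-\sigma_i)\cdot e=z_{B_i}(e)\cdot e.
\]
Summing over all pairs, we see that each bag $B$ receives a graph $H_B\In Y_B$ with $H_B\equiv z_B\equiv0$. The graphs $H_B$ partition the edges of $L\cup A_0$. Each non-empty $H_B$ is decomposable together with $A_{B,H_B}$, and all other absorbers are decomposable on their own. Hence $A\cup L$ is decomposable.
\end{proof}

\section{The general decomposition theorem}\label{sec:general}

It remains to choose the reserve $X$. We use a variant of a construction from~\cite{GKLMO}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $1/n\ll\gamma\ll\rho\ll1/k\ll\mu$, and let $G$ be a divisible $n$-vertex graph with $\delta(G)\ge(\delta+4\mu)n$. Take a $\mu$-fair partition $(V_{ij})_{i,j\in[k]}$ of $V(G)$, and arrange its parts in a $k\times k$ grid. Let $X$ consist of the edges of $G$ whose ends lie in the same row or the same column. Then $\Delta(X)\le3n/k$.

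Apply Lemma~\ref{lem:omni} to $G-X$ and $X$ to obtain $A$. Taking $L$ to be empty shows that $A$ is decomposable. Since $\delta(G-X-A)\ge(\delta+\mu)n$, Lemma~\ref{lem:approx} gives a packing in $G-X-A$ whose leftover $M$ satisfies $\Delta(M)\le\gamma n$.

Consider an edge $xy$ of $M$, with $x$ in row $i$ and $y$ in column $j$. The graph $X[V_{ij}\cup\{x,y\}]$ has minimum degree at least $(\delta+3\mu)|V_{ij}|$. As $\rho\ll1/k$, Fact~\ref{fact:anti} gives an anti-edge on $xy$ in this graph, even after deleting $\rho n$ other vertices and $\rho n$ edges at each vertex. By Lemma~\ref{lem:greedy}, $X$ contains edge-disjoint anti-edges on all edges of $M$. Together with $M$, they form edge-disjoint copies of $F$.

Let $L$ be the unused part of $X$. It arises from $G$ by removing $A$ and edge-disjoint copies of $F$, so it is divisible. Thus $A\cup L$ is decomposable, and hence so is $G$.
\end{proof}

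\section{Divisibility and threshold relations}\label{sec:relations}

The following comparisons also appear in~\cite{GKLMO}. We prove them for completeness.

\begin{lemma}\label{lem:relations}$\ $
\begin{enumerate}[label=(\roman*)]
\item $\delta_F^e\le1-1/(\chi+1)$.
\item If $\chi\ge3$, then $\max\{\delta_F^{0+},\delta_F^e\}\le\delta_F^\ast\le\delta_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given an edge $xy$, apply Lemma~\ref{lem:blowup} with $Z=\{x,y\}$, $\delta'=1-1/(\chi+1)$ and $t\ge|F|$. Any $\chi+1$ vertices of $R$ have a common neighbour in $S$. So there are $\chi$ vertices of $S$ which are adjacent to each other and to $x$ and $y$. Their classes extend $xy$ to a copy of $F$.

(ii) The second inequality is trivial. For the first, let $1/n\ll\rho\ll\mu,\eta$, let $G$ be a graph on $[n]$ with $\delta(G)\ge(\delta_F^\ast+\mu)n$, and let $e$ be an edge of $G$. We look for $J\In G-e$ with $J\equiv G$ and $\Delta(J)\le\rho n$.

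There is a weighting $z$ with the same degrees as $G$ which is supported on the pairs $\{v-1,v\}$ and $\{1,3\}$. Indeed, for $v=n,\dots,4$ in turn, choose the weight of $\{v-1,v\}$ to make the degree of $v$ correct. The remaining demands at $1,2,3$ have an even sum, so they can be met on the triangle $123$. Having the same degrees, $z$ and $G$ have the same total weight, so $z\equiv G$. Reducing the weights modulo $q$, we see that $G$ is congruent to a sum of pairs in which each vertex occurs at most $3q$ times.

A \emph{fake edge on $xy$} is obtained from a copy of $K_{q,q}$ which avoids $x$ and $y$ by deleting an edge $uv$ and adding $xu$ and $yv$. It is congruent to $xy$. In a large $n'$-vertex graph of minimum degree at least $(1/2+\mu/2)n'$, every neighbour of $x$ has at least $\mu n'$ neighbours in $N(y)$. Theorem~\ref{thm:erdos} with $s=2$ and $t=q+1$ therefore gives a fake edge on any pair $xy$ in such a graph. Since $\delta_F^\ast\ge1/2$ by Fact~\ref{fact:turan}, Lemma~\ref{lem:greedy} lets us replace the pairs in our sum by edge-disjoint fake edges in $G-e$. Their union is the required graph $J$.

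Now $G-J$ is divisible and has minimum degree at least $(\delta_F^\ast+\mu/2)n$, so it has a fractional decomposition. In particular $e$ lies in a copy of $F$, which shows that $\delta_F^e\le\delta_F^\ast$. By Theorem~\ref{thm:HR}, some packing covers all but at most $\eta n^2/2+e(J)\le\eta n^2$ edges of $G$. So $\delta_F^\eta\le\delta_F^\ast$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:relations}(i).

Let $\chi\ge5$ and $\delta_0:=\max\{\delta_F^{0+},\delta_F^e\}$. By Lemma~\ref{lem:relations}(ii), $\delta_0\le\delta_F^\ast\le\delta_F$. So (ii) and (iii) both hold if $\delta_F=\delta_0$, and we may assume that $\delta_F>\delta_0$. Then $\delta_F\le1-1/(\chi+1)$ by~(i). If this inequality is strict, Theorem~\ref{thm:general}(b) with $d=\chi$ gives $\delta_F\le1-1/\chi$. If that were strict too, Theorem~\ref{thm:general}(b) with $d=\chi-1\ge4$ would give $\delta_F\le1-1/(\chi-1)$. This is impossible, as $1-1/(\chi-1)\le\delta_0$ by Fact~\ref{fact:turan}. Hence $\delta_F\in\{1-1/\chi,1-1/(\chi+1)\}$.
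\end{proof}

\section{Concluding remarks}

The assumption $\chi\ge5$ is needed only to ensure that $d\ge4$ in case~(b). There it provides a common neighbour of the four vertices of a $4$-cycle in the proof of Lemma~\ref{lem:basic}(i); elsewhere $d\ge3$ would suffice. To extend Theorem~\ref{thm:main}(ii) and~(iii) to $\chi=4$ by this method, one would need a substitute for this one step. The authors of~\cite{GKLMO} suspect that no such extension holds. They also determine $\delta_F$ for all bipartite $F$. That is a separate theorem, which we have not reproved.

\end{document}
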